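# Channel Upgrading with an Optimal Number of Output Letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many output letters are needed to upgrade an arbitrary channel with $q$ inputs, if the mutual information may grow by at most $\epsilon$? We determine this number up to absolute constant factors, for every $q\ge2$ and every $\epsilon>0$. It is of order
$$q\,\sqrt{1+q(1-u)}\;u^{-(q-1)},\qquad\text{where } \epsilon=-\log(1-u)-u .$$
The power law $L^{-2/(q-1)}$ for upgrading to $L$ letters was known, but its constant had only been located between the orders $1/q$ and $q$. Our result shows that this constant is $\frac12+\frac{3\log q}{2q}+O(1/q)$. The optimal size is attained by a randomized algorithm. We also give a deterministic algorithm that attains the power law with an absolute constant, using $O(q^2)$ operations per output letter of the original channel.

## I. Introduction

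The synthetic channels of a polar code have output alphabets that are exponentially large in the code length. Tal and Vardy [1] made code construction tractable by replacing them with degraded and upgraded channels that have only $L$ output letters. Upgrading is what certifies that a synthetic channel is very noisy, as is required for asymmetric channels, lossy compression and wiretap coding. The quality of an upgrade is measured by its *gap*, the amount by which it increases the mutual information.

For an input alphabet of size $q$, Pereg and Tal [2] obtained a gap of $O(L^{-1/(q-1)})$. Kartowsky and Tal [3] obtained $O(L^{-2})$ for binary inputs. They also showed that some channels force a gap of order at least $q^{-1}L^{-2/(q-1)}$. Ordentlich and Tal [4, Theorem 2] matched this power of $L$ for all $q$, with a gap of at most
$$128(q-1)\lfloor L^{1/(q-1)}\rfloor^{-2}. \tag{1}$$
Their algorithm takes $O(q|\mathcal Y|(\log|\mathcal Y|+q2^{q-1}))$ operations, where $\mathcal Y$ is the original output alphabet. Recently, Zhao and Li [5] found the sharp constant $\pi^2/12$ for symmetric binary-input channels. For $q>2$ we know of no improvement on (1).

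These upper and lower bounds differ by a factor of order $q^2$. In terms of the number of letters needed for a prescribed gap, they differ by a factor of roughly $q^{q}$.

Our main result, Theorem 3, reduces the latter factor to an absolute constant, with no restriction on $q$ or on the gap. Both the upper and the lower bound are improved. A second result, Theorem 1, is a simple deterministic algorithm that removes both the factor $q-1$ in (1) and the exponential dependence of the running time on $q$.

Several of our tools are borrowed. Splitting a point among grid points while preserving its mean is the dual quantization of Pagès and Wilbertz [6], who studied its asymptotics for a fixed source and a power of a norm as the loss. Our grid is sampled from the tilted Stirling ratio distribution, which Yang and Barron [7] introduced for universal compression. The number of samples is controlled by the sampling lemma for linear programs [8], [9]. The hard channel is built from a classical object, the totally skewed 1-stable law [10].

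Sections II and III define the problem and restate it in terms of posteriors. Section IV presents the algorithms and the results. Sections V and VI prove the upper and lower bounds. The Appendix contains the analysis of the deterministic algorithm and some Poisson estimates.

## II. Setting

Let $\mathcal X=\{1,\dots,q\}$ with $q\ge2$, and let $P_{X,Y}$ be a distribution on $\mathcal X\times\mathcal Y$ with $\mathcal Y$ finite. Following [4], an *upgrade with $L$ letters* is a distribution $P^*_{X,Z,Y}$ with marginal $P_{X,Y}$, under which $X-Z-Y$ is a Markov chain and $Z$ takes at most $L$ values. Its gap is $I(X;Z)-I(X;Y)$. Logarithms are natural.

Let $L^*(q,\epsilon)$ be the least $L$ such that every $P_{X,Y}$ has an upgrade with $L$ letters and gap at most $\epsilon$. For $L\ge q$, the *upgrading cost* $\mathrm{UC}(q,L)$ of [3] is the supremum over $P_{X,Y}$ of the smallest gap attainable with $L$ letters.

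The function $\Psi(u)=-\log(1-u)-u$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. Given $q$ and $\epsilon$, we put
$$u=\Psi^{-1}(\epsilon),\qquad \kappa=e^{-\epsilon}=(1-u)e^u,\qquad k=q(1-u),\qquad m=k/u^2,$$
and
$$F(q,\epsilon)=q\sqrt{1+k}\;u^{-(q-1)} .$$

## III. Posterior Representation

### A. Notation

All constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute from here on. For a nonnegative vector $v$, we write $|v|=\sum_iv_i$. We also write $d(a,b)=a\log(a/b)-a+b\ge0$.

The following elementary relations are used without further mention:
$$k\le q\kappa\le ek,\qquad u^2/2\le1-\kappa\le\epsilon,\qquad u^2\asymp\min(\epsilon,1),\qquad \min(m,q)\asymp k .$$
The tree function identity $\sum_{n\ge0} n^n(\tau e^{-\tau})^n/n!=1/(1-\tau)$, taken at $\tau=1-u$, reads
$$\sum_{n\ge0}\frac{n^ne^{-n}}{n!}\kappa^n=\frac1u . \tag{2}$$
Since $du/d\epsilon=(1-u)/u$, the function $R(\epsilon)=-q\log u$ satisfies
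$$R'=-m,\qquad R''=k(2-u)/u^4. \tag{3}$$

### B. Upgrading as a splitting of posteriors

Let $\mathcal S$ be the simplex of distributions on $\mathcal X$, and let $\phi(p)=\sum_ip_i\log p_i$. A *grid* is a finite set $\mathcal Z\subset\mathcal S$ that contains the $q$ vertices of $\mathcal S$. A *splitting* of $p\in\mathcal S$ is a family of weights $w_z\ge0$, $z\in\mathcal Z$, with $\sum_zw_zz=p$. Such weights sum to one. The cost of a splitting is
$$\sum_zw_zD(z\|p)=\sum_zw_z\phi(z)-\phi(p).$$
Let $\Delta_{\mathcal Z}(p)$ be the least cost. It is the value of a linear program, and it cannot increase when points are added to $\mathcal Z$.

Given a splitting $w(y)$ of each posterior $P_{X|Y=y}$, define
$$P^*_{X,Z,Y}(x,z,y)=P_Y(y)\,w_z(y)\,z_x . \tag{4}$$
Summing over $z$ gives $P_{X,Y}$, and the conditional law of $X$ given $(Z,Y)=(z,y)$ is $z$. Thus (4) is an upgrade. Its gap, $H(X|Y)-H(X|Z)$, is the $P_Y$-average of the costs of the splittings.

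## IV. The Algorithms

### A. Upgrading by rounding

Fix $M>0$. Given $p\in\mathcal S$, put $x_i=qM^2p_i$ and $j_i=\lfloor\sqrt{x_i}\rfloor$. Take a single random variable $\vartheta$, uniform on $[0,1]$, and set
$$K_i=j_i+\mathbb 1\Big\{\vartheta<\frac{x_i-j_i^2}{2j_i+1}\Big\}.$$
For each of the at most $q+1$ nonzero values of $K$, assign the weight $\mathbb P(K)\|K\|_2^2/(qM^2)$ to the point $(K_i^2/\|K\|_2^2)_{i\le q}$. Rounding on a square-root scale is related to the angular grid of [5] and to the companders of [11].

**Theorem 1.** *This rule splits every $p\in\mathcal S$ at cost at most $M^{-2}$, using $O(q^2)$ operations. All the splittings use a single grid with at most $3.5\sqrt q\,(2.07(M+2))^{q-1}$ points.*

In particular, whenever $L^{1/(q-1)}\ge21$, an upgrade with $L$ letters and gap $O(L^{-2/(q-1)})$ can be computed in $O(q^2|\mathcal Y|)$ operations. Rounding also suffices when $k$ is bounded. Let $k_0\ge4$ and $c_0>0$ be the absolute constants of Lemma 5 below.

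**Corollary 2.** *If $k<k_0$, there is an explicit grid with $|\mathcal Z|\lesssim F(q,\epsilon)$ and $\Delta_{\mathcal Z}\le\epsilon$ on all of $\mathcal S$.*

Both statements are proved in Appendix A.

### B. Upgrading with a random grid

Suppose that $k\ge k_0$. By (2),
$$\pi_\epsilon(N)=u^q\prod_{i=1}^q\frac{N_i^{N_i}}{N_i!}e^{-(1+\epsilon)N_i}$$
is a probability distribution on $\mathbb Z_{\ge0}^q$. This is the distribution of [7]. Put $\eta=k^{-1/6}$ and $\beta=\eta u^2$. Let $\nu_\epsilon$ be the law of $N/|N|$ when
$$N\sim\tfrac13(\pi_{\epsilon-\beta}+\pi_\epsilon+\pi_{\epsilon+\beta}),$$
with $N=0$ mapped to a fixed vertex. Let $\delta(\epsilon)=c_0u^{q-1}/\sqrt k$.

The algorithm proceeds as follows.

1. Let $h=(q-1)\log(1/u)$ and $\psi(s)=\Psi(e^{-s/(q-1)})$. Define levels $\epsilon_j=\psi(h+1-j)$ for $j=0,1,\dots,J$, where $J$ is the first index at which the value of $k$ associated with $\epsilon_j$ is below $k_0$. Note that $\epsilon_1=\epsilon$.
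2. For each $j<J$, draw $4(j+1)\lceil eq/\delta(\epsilon_j)\rceil$ independent points from $\nu_{\epsilon_j}$. Let $\mathcal Z$ consist of these points and the grid of Corollary 2 for $\epsilon_J$.
3. Split each posterior optimally over $\mathcal Z$, and output (4).

If $k<k_0$, Steps 1 and 2 are replaced by Corollary 2. In either case the grid does not depend on the channel. Step 3 solves $|\mathcal Y|$ linear programs, each with $q$ equations and $|\mathcal Z|$ variables.

**Theorem 3.** *There are absolute constants $c,C>0$ such that, for all $q\ge2$ and $\epsilon>0$,*
$$c\,F(q,\epsilon)\le L^*(q,\epsilon)\le C\,F(q,\epsilon).$$
*For every $P_{X,Y}$, the algorithm above produces an upgrade with at most $C\,F(q,\epsilon)$ letters and expected gap at most $\epsilon$.*

**Corollary 4.** *As $q\to\infty$, the following hold.*

*(a) Uniformly over $L\ge2^q$,*
$$\mathrm{UC}(q,L)=(1+O(1/q))\,\Psi\big((q^{3/2}/L)^{1/(q-1)}\big).$$
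*In particular, the lower and upper limits of $L^{2/(q-1)}\mathrm{UC}(q,L)$ as $L\to\infty$ are both $\frac12+\frac{3\log q}{2q}+O(1/q)$.*

*(b) If $L/q\to\infty$ and $\log L=o(q)$, then $\mathrm{UC}(q,L)=\log\frac q{\log(L/q)}-1+o(1)$.*

*Proof.* By Theorem 3, $\mathrm{UC}(q,L)\le\epsilon$ if $L\ge CF$, and $\mathrm{UC}(q,L)\ge\epsilon$ if $L<cF$.

For (a), let $v=(q^{3/2}/L)^{1/(q-1)}$, which is at most $0.6$ for large $q$. Take $u=ve^{\pm C'/(q-1)}$ with $C'$ a large constant. Then $F\asymp Le^{\mp C'}$ and $\Psi(u)=(1+O(1/q))\Psi(v)$. The statement on limits follows from $\Psi(v)\sim v^2/2$ as $v\to0$.

For (b), take $k=(1\pm\gamma)\log(L/q)$ with $\gamma\in(0,1)$ fixed. Then $\log(F/q)\sim k$ and $\epsilon=\log(q/k)-1+o(1)$. Now let $\gamma\to0$. ∎

We have not optimized $c$ and $C$. Theorem 3 concerns the worst channel, and it does not settle the problem, left open in [4], of computing the best upgrade of a given channel.

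## V. Proof of Theorem 3: Upper Bound

### A. Informal explanation

By duality, a posterior is expensive to split only if some large divergence ball contains no grid point. If every ball of radius $\epsilon$ has mass at least $\delta$, then about $q/\delta$ samples make this unlikely for a given posterior. The main task is therefore to bound the mass of balls from below, with the correct polynomial factor.

We do this by comparing $\pi_\epsilon$ with Poisson samples from the center of the ball. For the hardest centers, a normal approximation produces the factor $1/\sqrt k$. The remaining centers are served, with a large margin, by the two side components $\pi_{\epsilon\pm\beta}$.

### B. Formal proof

Call $r\in\mathcal S$ *admissible* if $0<r_i\le\kappa$ for all $i$. Let $\mathcal B(r)=\{z\in\mathcal S:D(z\|r)\le\epsilon\}$.

**Lemma 5.** *There are absolute constants $k_0\ge4$ and $c_0>0$ such that, if $k\ge k_0$, then $\nu_\epsilon(\mathcal B(r))\ge c_0u^{q-1}/\sqrt k$ for every admissible $r$.*

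This lemma is proved in the next subsection.

**Lemma 6.** *Let $\nu$ be a distribution on $\mathcal S$ with $\nu(\mathcal B(r))\ge\delta$ for all admissible $r$. Let $\mathcal Z$ consist of the vertices and $n$ independent samples from $\nu$. Then, for every $p\in\mathcal S$,*
$$\mathbb P(\Delta_{\mathcal Z}(p)>\epsilon)\le\frac q{(n+1)\delta}.$$

*Proof.* By duality, $\phi(p)+\Delta_{\mathcal Z}(p)$ is the maximum of $\langle\theta,p\rangle$ over all $\theta\in\mathbb R^q$ with $\langle\theta,z\rangle\le\phi(z)$ for $z\in\mathcal Z$. Call the maximizer of least Euclidean norm the *solution*.

We first recall the argument of [8], [9]. Take $n+1$ samples, with solution $\theta^*$. Consider the vectors that satisfy the vertex constraints and have either a larger objective than $\theta^*$, or the same objective and a smaller norm. They form a convex set, which misses the intersection of the $n+1$ sampled half-spaces. These half-spaces all contain $\theta^*$, so by Helly's theorem the set misses the intersection of at most $q$ of them. Omitting any other sample leaves the solution unchanged. By exchangeability, the last sample violates the solution for the first $n$ with probability at most $q/(n+1)$.

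Write the solution for the first $n$ samples as $\theta_i=\rho+\log r_i$, with $r\in\mathcal S$. The constraints read $D(z\|r)\ge\rho$, and $\Delta_{\mathcal Z}(p)=\rho-D(p\|r)$. If $\Delta_{\mathcal Z}(p)>\epsilon$, then $\rho>\epsilon$, and the vertex constraints make $r$ admissible. In that case the last sample violates the solution with conditional probability at least $\delta$. ∎

*Proof of the upper bound in Theorem 3.* By Corollary 2, we may assume $k\ge k_0$. At level $\psi(s)$ the value of $k$ is $q(1-e^{-s/(q-1)})$. This is increasing and 2-Lipschitz in $s$, and it vanishes at $s=0$. Hence $J$ is well defined, $h+1-J\ge1$, and $F(q,\epsilon_j)\lesssim e^{-j}F(q,\epsilon)$. It follows that
$$|\mathcal Z|\lesssim\sum_j(j+1)e^{-j}F(q,\epsilon)\lesssim F(q,\epsilon).$$

Fix $p$. Always $\Delta_{\mathcal Z}(p)\le\epsilon_J$. For $j<J$, apply Lemmas 5 and 6 to each of $4(j+1)$ independent batches of samples at level $j$. This gives $\mathbb P(\Delta_{\mathcal Z}(p)>\epsilon_j)\le e^{-4(j+1)}$.

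For $s\ge1$,
$$\Big|\frac{\psi''(s)}{\psi'(s)}\Big|=\frac1{q-1}\Big(2+\frac1{e^{s/(q-1)}-1}\Big)\le3,$$
so $\epsilon_{j+1}-\epsilon_j\le e^{3j}(\epsilon_1-\epsilon_0)$. Therefore
$$\mathbb E\Delta_{\mathcal Z}(p)\le\epsilon_0+\sum_{j<J}e^{-4(j+1)}e^{3j}(\epsilon_1-\epsilon_0)\le\epsilon_1=\epsilon .$$
Averaging over the posteriors shows that the expected gap is at most $\epsilon$. Hence some realization of the grid has gap at most $\epsilon$. ∎

### C. The mass of a divergence ball

We now prove Lemma 5. Fix an admissible $r$. We assume that $k$ is large, the threshold $k_0$ being chosen after all other constants. The following estimates are proved in Appendix B.

**Lemma 7.** *Let $N$ be Poisson with mean $\lambda>0$, and let $\xi=d(N,\lambda)-\epsilon N$. Put*
$$\ell(\lambda)=\mathbb E\log\frac{N+1}\lambda,\qquad a=-\lambda\ell'(\lambda),\qquad b=\ell-a-\epsilon .$$

*(a) $\max(0,\log\frac1\lambda)\le\ell\le\log(1+\frac1\lambda)$. Also $0<a\le\min(1,\frac1\lambda)$ and $a\asymp\min(\ell,1)$.*

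*(b) $\mathbb E\xi=\lambda(\ell-\epsilon)$.*

*(c) $\frac12(1-e^{-\lambda})^2\le\operatorname{Var}\xi-\lambda b^2\lesssim\min(\lambda,1)$.*

*(d) $\mathbb E|\xi-\mathbb E\xi|^3\lesssim(\lambda+\lambda^{3/2})|b|^3+\min(\lambda,1)$.*

For a positive vector $\lambda$, let $P_\lambda$ be the law of independent Poisson variables $N_i$ with means $\lambda_i$. Let $\xi_i,\ell_i,a_i,b_i$ be the quantities of Lemma 7 at $\lambda_i$, and put $G_\lambda=\sum_i\xi_i$. A subscript $t>0$ stands for $\lambda=tr$. Direct calculation gives
$$\pi_\epsilon(N)=u^qe^{G_\lambda}P_\lambda(N),\qquad G_t=|N|\big(D(N/|N|\,\|\,r)-\epsilon\big)+d(|N|,t). \tag{5}$$
Here $G_t=t$ when $N=0$. Thus $G_t\le0$ implies that $N\ne0$ and $N/|N|\in\mathcal B(r)$.

Let $\Lambda(N)=\exp(3k^{2/3})$ if $\big||N|-m\big|\ge5\eta m$, and let $\Lambda(N)=1$ otherwise. Define
$$\Theta(t)=\mathbb E_t\big[\Lambda(N)e^{2G_t}\mathbb 1\{G_t\le0\}\big].$$

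**Claim 8.** *Lemma 5 follows from*
$$\int_0^{9m}\Theta(t)\,dt\gtrsim u^{-2}. \tag{6}$$

*Proof.* The derivatives of $u^2$ and $\log(1-u)$ with respect to $\epsilon$ are $2(1-u)$ and $-1/u$. So on $[\epsilon-\beta,\epsilon+\beta]$, both $u$ and $1-u$ vary by factors $1+O(\eta)$. By (3) and Taylor's theorem,
$$\log\frac{\pi_{\epsilon\pm\beta}(N)}{\pi_\epsilon(N)}\ge\pm\beta(m-|N|)-2k^{2/3}.$$
Since $\beta\eta m=k^{2/3}$, the mixture defining $\nu_\epsilon$ is at least $\Lambda\pi_\epsilon/3$.

For fixed $N$ we have $\partial_tG_t=1-|N|/t$. If $t\le9m$ and $\big|t-|N|\big|\ge\sqrt m$, this has absolute value at least $1/(9\sqrt m)$. Treating the two sides of $|N|$ separately, we get
$$\int_0^{9m}e^{G_t}\mathbb 1\{G_t\le0\}\,dt\le20\sqrt m .$$
By (5), the integral in (6) is therefore at most $60\sqrt m\,u^{-q}\nu_\epsilon(\mathcal B(r))$. Finally, $\sqrt m=\sqrt k/u$. ∎

We next bound the variance of $G_\lambda$. Suppose that $\lambda\le18m\,r$ coordinatewise, and let $\zeta_i=(\epsilon-\ell_i)_+$. Admissibility and Lemma 7(a) give
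$$\zeta_i\le\min(\epsilon,\log(18m))\lesssim u^2\log k. \tag{7}$$
On the other side, $(\ell_i-\epsilon)_+^2\le(e^{\ell_i-\epsilon}-1)_+\le\kappa/\lambda_i$. Also $\sum_i\lambda_ia_i^2\le\sum_i\min(\lambda_i,1)\lesssim k$. Hence
$$\operatorname{Var}_\lambda G_\lambda\lesssim k+\sum_i\lambda_ib_i^2\lesssim k+\sum_i\lambda_i\zeta_i^2\lesssim k\log^2k . \tag{8}$$

**Claim 9.** *Let $t\le9m$ and $\lambda=tr$. Suppose that some $\lambda'$ with $\lambda\le\lambda'\le2\lambda$ satisfies*
$$-2k^{3/5}\le\mathbb E_{\lambda'}G_t\le-k^{3/5},\qquad \chi:=\sum_i\frac{(\lambda_i'-\lambda_i)^2}{\lambda_i}\le k^{2/3},\qquad \big||\lambda'|-m\big|\ge6\eta m .$$
*Then $\Theta(t)\ge1$.*

*Proof.* Work under $P_{\lambda'}$. The variable $\log(P_{\lambda'}/P_\lambda)=G_\lambda-G_{\lambda'}$ has mean at most $\chi/2$ and variance at most $2\chi$. By (8), $G_t$ therefore has variance $O(k\log^2k)$. The variance of $|N|$ is at most $18m$, whereas $(\eta m)^2\ge mk^{2/3}$.

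By Chebyshev's inequality, with probability at least $1/2$ we have simultaneously
$$-3k^{3/5}\le G_t\le0,\qquad \log(P_{\lambda'}/P_\lambda)\le k^{2/3},\qquad \big||N|-m\big|\ge5\eta m.$$
Changing measure gives $\Theta(t)\ge\frac12\exp(2k^{2/3}-6k^{3/5})\ge1$. ∎

*Proof of Lemma 5.* We verify (6). With $\lambda=tr$, put
$$g(t)=\mathbb E_tG_t=t\sum_ir_i(\ell_i-\epsilon),\qquad A(t)=\sum_ir_ia_i .$$
Then $(g/t)'=-A/t$ and $g'=g/t-A$. By Lemma 7(a) and Jensen's inequality,
$$g(t)\le t\log(\kappa+q\kappa/t)\le q\kappa-(1-\kappa)t,$$
so $g(8m)\le-k$. As $g(0+)=0$, there is $t_1\le8m$ with $g(t_1)=-k^{3/5}$.

**Case 1: $|t_1-m|\ge7\eta m$.** For $t\in[t_1,9m]$ we have $g<0$, that is, $\sum_ir_i\ell_i<\epsilon$. Lemma 7(a) then gives $A\lesssim u^2$, and (7) gives $0\le-g'\lesssim u^2\log k$. Also $u^{-2}=m/k\le\eta m$. So Claim 9 applies with $\lambda'=\lambda$ throughout $[t_1,t_1+u^{-2}]$, which proves (6).

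From now on assume $|t_1-m|<7\eta m$. We first describe $g$ on the interval $\mathcal T=\{t:|t-m|\le\sqrt\eta\,m\}$.

On $\mathcal T$ we have $A\le\min(1,q/t)\lesssim u^2$. Integrating $(g/t)'$ from $t_1$ gives $|g/t|\lesssim\sqrt\eta\,u^2$. In particular, $\sum_ir_i\ell_i\ge3\epsilon/4$. Moreover,
$$\sum_ir_i(\ell_i-\epsilon-4)_+\le e^{-4}\kappa\sum_ir_i(e^{\ell_i}-1)\le e^{-4}q\kappa/t\le\epsilon/4 .$$
Therefore $\sum_ir_i\min(\ell_i,1)\ge\epsilon/(2\epsilon+8)\gtrsim u^2$. We conclude that
$$A\asymp u^2\quad\text{and}\quad -g'\asymp u^2\qquad\text{on }\mathcal T. \tag{9}$$
It follows that $g$ has a zero $t_0$ with $|t_0-m|\le8\eta m$.

Let $\sigma(t)=\sum_i\lambda_i\zeta_i^2$. Between points $t,t'\in\mathcal T$, each $\zeta_i$ changes by at most $\min(\epsilon,|\log(t/t')|)\lesssim u^2$. So $\sigma(t)+k\asymp\sigma(t_0)+k$ on $\mathcal T$. Let $B_0$ be a large constant.

**Case 2: $\sigma(t_0)\ge B_0k$.** Take $t\in[m-10\eta m,\,m-9\eta m]$. Then $\sigma(t)\gtrsim B_0k$, and (9) gives $0\le g(t)\lesssim k^{5/6}$. For $0\le\gamma\le1$, set $\lambda_i'=\lambda_i(1+\gamma\zeta_i)$. Since $\ell$ is decreasing,
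$$\mathbb E_{\lambda'}G_t=\sum_i\big[\lambda_i'(\ell(\lambda_i')-\epsilon)+d(\lambda_i',\lambda_i)\big]\le g(t)-\gamma\sigma(t)+\tfrac12\gamma^2\sigma(t).$$
By continuity, some $\gamma\lesssim k^{5/6}/\sigma(t)\lesssim k^{-1/6}$ makes this mean equal to $-k^{3/5}$.

For this $\gamma$, (7) gives $\lambda'\le2\lambda$. Next, $\chi=\gamma^2\sigma(t)\lesssim k^{2/3}/B_0$, and we fix $B_0$ so that $\chi\le k^{2/3}$. Finally, $|\lambda'|-t\le\sqrt{t\chi}\le\eta m$. So Claim 9 applies on an interval of length $\eta m\ge u^{-2}$, which proves (6).

**Case 3: $\sigma(t_0)<B_0k$.** Take $|t-t_0|\le\sqrt k/u^2$. By (8) and (9),
$$|g(t)|\lesssim\sqrt k,\qquad \operatorname{Var}_tG_t+\sum_i\lambda_ib_i^2\lesssim k,\qquad -\sum_i\lambda_ib_i=-tg'(t)\asymp k .$$
We construct a set $\mathcal I$ of indices on which $|b_i|\max(1,\sqrt{\lambda_i})\lesssim1$, and for which $\sum_{\mathcal I}\operatorname{Var}\xi_i\gtrsim k$. Since $\sum_{|b_i|>K}\lambda_i|b_i|\lesssim k/K$, there is a constant $K$ with $\sum_{|b_i|\le K}\lambda_i|b_i|\gtrsim k$.

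- If $\epsilon\ge K+1$, let $\mathcal I=\{i:|b_i|\le K\}$. On this set $\ell_i\ge1$, so $\lambda_i\le1$. Here $t\asymp k$, and Cauchy–Schwarz gives $\sum_{\mathcal I}\lambda_ib_i^2\gtrsim k^2/t\asymp k$.
- If $\epsilon<K+1$, then $q\asymp k$ and $\sum_i\min(\lambda_i,1)\ge tA\gtrsim q$. So a constant fraction of the indices have $\lambda_i\gtrsim1$. By Markov's inequality, at least half of these have $\lambda_ib_i^2\lesssim1$. Let $\mathcal I$ consist of the latter.

In both cases Lemma 7(c) gives the required variance. By Lemma 7(d), $\sum_{\mathcal I}\mathbb E|\xi_i-\mathbb E\xi_i|^3\lesssim k$. The Berry–Esseen theorem [12] then puts the distribution function of $\sum_{\mathcal I}\xi_i$ within $O(k^{-1/2})$ of the normal one with the same mean and variance. This variance is of order $k$.

The sum over the remaining indices is within $O(\sqrt k)$ of its mean with probability at least $1/2$. Conditioning on it, we obtain constants $c_1,C_1>0$ such that
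$$P_t(-W\le G_t\le0)\ge(c_1W-C_1)/\sqrt k\qquad\text{for }0<W\le\sqrt k .$$
Taking $W=(C_1+1)/c_1$ gives $\Theta(t)\gtrsim k^{-1/2}$ on an interval of length $2\sqrt k/u^2$. This proves (6) in the last case. ∎

## VI. Proof of Theorem 3: Lower Bound

### A. Informal explanation

We construct a law $\mu$ for the posterior $p$ under which, for every $z$, the event $D(z\|p)\le\epsilon$ has probability $O(q/F)$. By itself, this suggests a need for only $F/q$ letters. The remaining factor $q$ arises because a typical posterior must spread its weight over a number of grid points of order $q$. We prove this by integrating by parts on the cells of a triangulation.

### B. Formal proof

The noiseless channel with uniform input needs $q$ letters. If $m<4$, then $k<4$ and $u^{-(q-1)}\le e^{k/u}\le e^4$, so $F\lesssim q$ and the bound holds. Assume from now on that $m\ge4$. Considering $u\le1/2$ and $u>1/2$ separately shows that $k\ge1$.

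The function $f(t)=\log\Gamma(1+t)-t\log t+t$ vanishes at $0$. By Binet's formula,
$$f'(t)=\int_0^\infty e^{-ts}\Big(\frac1s-\frac1{e^s-1}\Big)ds,$$
and the integrand is positive. So $f$ is a Bernstein function, and $e^{-f}$ is the Laplace transform of a probability law on $[0,\infty)$. Equivalently, $e^{-f(t)}=\mathbb EV^t$ for some random variable $V\in(0,1]$.

Let $V_1,\dots,V_q$ be copies of $V$ and let $S_1,\dots,S_q$ be standard exponential variables, all independent. Put $U_i=S_iV_i$. Then
$$\mathbb EU_i^t=t^te^{-t}\qquad(t\ge0), \tag{10}$$
so $\log U_i$ has a totally skewed 1-stable law [10]. Define
$$p=U/|U|,\qquad T=\kappa|U|,\qquad B=\sum_i(S_i-U_i),\qquad \Xi=(B-0.9q)_+ .$$
By (2) and (10), $\mathbb Ee^T=u^{-q}$. Let $\mathbb P_\kappa$ be the probability measure with density $u^qe^T$ with respect to $\mathbb P$.

**Claim 10.** *There is an integer $j\ge1$ with $|j-\sqrt m|\le11/u$ such that the event $\mathcal J=\{j\le\sqrt T<j+1\}$ satisfies $\mathbb P_\kappa(\mathcal J)\ge u/2000$ and $\mathbb E_\kappa[\Xi\mid\mathcal J]\le2000$.*

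*Proof.* Work under $\mathbb P_\kappa$. Differentiating $\log\mathbb Ee^T=R$ with respect to $\kappa$ and using (3), we get
$$\mathbb E_\kappa T=m,\qquad \operatorname{Var}_\kappa T=R''+R'\le2m/u^2\le2m^2 .$$
The pairs $(S_i,V_i)$ remain independent, and $S_i-\kappa U_i$ is standard exponential. Since $0\le S_i-U_i\le S_i-\kappa U_i$, we have $\operatorname{Var}_\kappa B\le2q$. Also,
$$\mathbb E_\kappa B=q-(1-\kappa)m/\kappa\le q\big(1-\tfrac1{2e}\big)\le0.82q .$$
Hence $\mathbb E_\kappa\Xi\le2q/(0.08q)=25$.

The Paley–Zygmund inequality gives $\mathbb P_\kappa(T\ge m/2)\ge1/12$. Since $\mathbb E_\kappa(\sqrt T-\sqrt m)^2\le2/u^2$, we also have $\mathbb P_\kappa(|\sqrt T-\sqrt m|>10/u)\le1/50$. So the candidate events, of which there are at most $23/u$, have total probability above $1/20$. Those failing the first requirement have total probability at most $1/80$, and so do those failing the second. ∎

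Let $\mu$ be the law of $p$ under $\mathbb P_\kappa(\cdot\mid\mathcal J)$, and let $n=j^2$. The support of $\mu$ is all of $\mathcal S$.

**Lemma 11.** *For every $z\in\mathcal S$ and $s\in\mathbb R$,*
$$\mu\{p:n(D(z\|p)-\epsilon)\le s\}\lesssim\frac{u^{q-1}e^s}{\sqrt{1+k}}=\frac{qe^s}{F}.$$

*Proof.* Put $t_i=nz_i$. By (10), $\prod_iU_i^{t_i}/(t_i^{t_i}e^{-t_i})$ is the density of a probability measure $\mathbb P_z$ with respect to $\mathbb P$. Let $Q_i=\kappa U_i+t_i\log(t_i/U_i)$, and let $\Sigma=\sum_iQ_i-n$. Then
$$\frac{d\mathbb P_\kappa}{d\mathbb P_z}=u^qe^\Sigma,\qquad \Sigma=n(D(z\|p)-\epsilon)+d(n,T).$$
On $\mathcal J$ we have $n\le T\le n+3\sqrt n$, so $d(n,T)\le5$. The probability in the lemma is thus at most
$$2000\,u^{q-1}\,\mathbb E_z\big[e^\Sigma\mathbb 1\{\Sigma\le s+5\}\big].$$
Summing over unit intervals, we see that it suffices to prove
$$\sup_x\mathbb P_z(x\le\Sigma\le x+1)\lesssim k^{-1/2}. \tag{11}$$
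We may assume that $k$ is large. Then $n\ge m(1-11/\sqrt k)^2\ge k/2$.

The $Q_i$ are independent under $\mathbb P_z$. Let $\varphi_i$ be their characteristic functions. By Esseen's concentration inequality [12], for $0<\omega_0\le1$ the left side of (11) is at most a constant times $\omega_0^{-1}\int_{-\omega_0}^{\omega_0}\prod_i|\varphi_i(\omega)|\,d\omega$. So it is enough to find constants $c_2,\omega_0>0$ with
$$\prod_i|\varphi_i(\omega)|\le e^{-c_2k\omega^2}\qquad(|\omega|\le\omega_0). \tag{12}$$

Fix a coordinate, drop its index, and let $|\omega|\le1$. Under $\mathbb P_z$, the variable $S$ is Gamma with shape $1+t$ and is independent of $V$. The characteristic function of $Q$ given $V$ therefore has modulus
$$|\varphi(\omega\mid V)|=\Big|\frac{\Gamma(1+t-\mathrm i\omega t)}{\Gamma(1+t)}\,(1-\mathrm i\omega\kappa V)^{-(1+t-\mathrm i\omega t)}\Big| .$$
Put $\alpha=\omega t/(1+t)$, $\gamma=\omega\kappa V$ and $H(x)=\frac12\log(1+x^2)-\alpha\arctan x$. The second factor has modulus $e^{-(1+t)H(\gamma)}$. By the product formula for the Gamma function, the logarithm of the modulus of the first factor is
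$$-\frac12\sum_{l\ge0}\log\Big(1+\frac{\omega^2t^2}{(1+t+l)^2}\Big)\le(1+t)H(\alpha)-\frac14\log(1+\alpha^2).$$
The inequality holds because the summand is convex in $l$, so the sum is at least the corresponding integral plus half the first term.

Since $H'(x)=(x-\alpha)/(1+x^2)$ and $|\alpha|,|\gamma|\le1$, we have $H(\gamma)-H(\alpha)\ge(\gamma-\alpha)^2/4$. Consequently,
$$|\varphi(\omega\mid V)|\le\exp\Big(-\frac{\alpha^2}8-\frac{(1+t)(\gamma-\alpha)^2}4\Big)\le e^{-\gamma^2/16}. \tag{13}$$
Tilting by the increasing function $V^t$ can only increase the second moment of $V$, so $\mathbb E_zV^2\ge\mathbb EV^2=2/e^2$. Averaging (13) gives $|\varphi(\omega)|\le\exp(-\kappa^2\omega^2/(16e^2))$. This proves (12) when $\kappa$ is at least a fixed positive constant.

It remains to treat small $\kappa$, and in particular we may assume $\kappa\le1/4$. If $t\ge1$, then $|\gamma-\alpha|\ge|\omega|/4$, and (13) gives $|\varphi(\omega)|\le e^{-t\omega^2/64}$.

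If $0<t<1$, let $Q'=t\log(t/U)$. By (10), for $\theta>-1$,
$$\log\mathbb E_ze^{-\theta Q'}=t\big((1+\theta)\log(1+\theta)-\theta\big).$$
So $Q'$ has mean $0$, variance $t$ and fourth moment $2t+3t^2$. Also $\mathbb E_zU^4\le\mathbb E_zS^4\lesssim1$. It follows that $\operatorname{Var}_zQ\ge t/2-O(\kappa^2)$ and $\mathbb E_zQ^4\lesssim t+\kappa^4$. We insert these bounds into
$$|\varphi(\omega)|^2\le1-\omega^2\operatorname{Var}_zQ+\omega^4\,\mathbb E_zQ^4 .$$

Together, the two cases give constants $\omega_0,C_2$ such that $|\varphi(\omega)|\le\exp(-\omega^2(t/64-C_2\kappa^2))$ for $|\omega|\le\omega_0$. This also holds trivially for $t=0$. Multiply over the coordinates, and use $\sum_it_i=n\ge k/2$ and $q\kappa^2\le ek\kappa$. We obtain (12) for all $\kappa$ below an absolute constant. ∎

**Lemma 12.** *For every grid $\mathcal Z$, there are optimal splittings $w(p)$ with $\int\|w(p)\|_2^2\,d\mu(p)\lesssim1/q$.*

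*Proof.* The lower convex hull of the points $(z,\phi(z))$, $z\in\mathcal Z$, projects to a subdivision of $\mathcal S$ into polytopes. Triangulate them without adding vertices. The barycentric coordinates $w(p)$ in the resulting cells are optimal splittings.

On a cell with vertices $z^1,\dots,z^q$, consider the vector field
$$\Phi(p)=\sum_lw_l^2\,(z^l-p).$$
The derivative of $w_l$ along $\Phi$ is $w_l^2-w_l\|w\|_2^2$, which vanishes when $w_l=0$. So $\Phi$ is tangent to each facet of the cell. Its divergence within the $(q-1)$-dimensional simplex is
$$\sum_l\big[2w_l(1-w_l)-(q-1)w_l^2\big]=2-(q+1)\|w\|_2^2 .$$

Under $\mathbb P_\kappa$, condition on $(V_i)_i$ and on $|U|$. Then $p$ has density proportional to $e^{-\langle v,p\rangle}$ on $\mathcal S$, where $v_i=|U|(1/V_i-1)\ge0$. Note that $\langle v,p\rangle=B$. Since $\langle v,z^l\rangle\ge0$, we have $-\langle v,\Phi\rangle\le B\|w\|_2^2$.

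Apply the divergence theorem to $e^{-\langle v,p\rangle}\Phi$ on each cell, and sum over the cells. There are no boundary terms, so
$$\mathbb E_\kappa\big[(q+1-B)\|w\|_2^2\ \big|\ (V_i)_i,\,|U|\big]\le2 .$$
The event $\mathcal J$ depends only on $|U|$, and $\|w\|_2^2\le1$. Hence, by Claim 10,
$$\frac q{10}\int\|w\|_2^2\,d\mu\le2+\mathbb E_\kappa[\Xi\mid\mathcal J]\le2002 . \qquad∎$$

*Proof of the lower bound in Theorem 3.* Let $L=L^*(q,\epsilon)$. We first pass from finite channels to $\mu$.

Take finitely supported laws $\mu_l$ converging weakly to $\mu$. Each defines a joint distribution $P_{X,Y}(x,y)=\mu_l(y)y_x$, which has an upgrade with $L$ letters and gap at most $\epsilon$. Let $\mu_l'$ be the law of $P_{X|Z}$ in this upgrade. It has at most $L$ atoms, and $\int\phi\,d\mu_l'-\int\phi\,d\mu_l\le\epsilon$. Since $\mathbb E[P_{X|Z}\mid Y]=P_{X|Y}$, we also have $\int f\,d\mu_l\le\int f\,d\mu_l'$ for every continuous convex $f$.

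These three properties pass to a subsequential weak limit $\mu'$, with $\mu$ in place of $\mu_l$. Let $\mathcal Z$ be the support of $\mu'$. Taking $f$ to be the distance to the convex hull of $\mathcal Z$ shows that this hull is $\mathcal S$, so $\mathcal Z$ is a grid. Next take $f=\phi+\Delta_{\mathcal Z}$, which is convex and piecewise linear, and equals $\phi$ on $\mathcal Z$. This shows that $\int\Delta_{\mathcal Z}\,d\mu\le\epsilon$.

Now draw $p\sim\mu$, and then draw $Z$ according to the weights $w(p)$ of Lemma 12. The variable $E=n(D(Z\|p)-\epsilon)$ has mean at most $0$. By Cauchy–Schwarz and Lemmas 11 and 12,
$$\mathbb P(E\le s)\le\Big(\int\|w\|_2^2\,d\mu\Big)^{1/2}\Big(\sum_{z\in\mathcal Z}\mu\{n(D(z\|p)-\epsilon)\le s\}\Big)^{1/2}\lesssim e^{s/2}\sqrt{L/F}.$$
Therefore
$$0\ge\mathbb EE\ge1-\int_{-\infty}^1\mathbb P(E\le s)\,ds\ge1-O\big(\sqrt{L/F}\big),$$
and so $L\gtrsim F$. ∎

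## Appendix A: The Rounding Algorithm

*Proof of Theorem 1.* We have $\mathbb EK_i^2=x_i$, so the weights form a splitting of $p$. Moreover,
$$\operatorname{Var}K_i^2=(x_i-j_i^2)\big((j_i+1)^2-x_i\big)=x_i-\big(x_i-j_i(j_i+1)\big)^2\le x_i .$$
Let $s=qM^2=\mathbb E\|K\|_2^2$. The cost of the splitting is
$$\frac1s\sum_{i:\,x_i>0}\mathbb E\Big[K_i^2\log\frac{K_i^2}{x_i}\Big]-\frac1s\,\mathbb E\Big[\|K\|_2^2\log\frac{\|K\|_2^2}s\Big].$$
The last expectation is nonnegative by Jensen's inequality. Since $\log y\le y-1$, each of the others is at most $\operatorname{Var}K_i^2/x_i\le1$. So the cost is at most $q/s=M^{-2}$. The values of $K$ and their probabilities are found by sorting the $q$ thresholds, and listing them takes $O(q^2)$ operations.

Every $K$ that occurs satisfies $|K_i-\sqrt{x_i}|<1$. The disjoint cubes $K+[0,1)^q$ therefore lie in the positive orthant, at distance between $(M-1)\sqrt q$ and $(M+2)\sqrt q$ from the origin. The unit ball has volume at most $(2\pi e/q)^{q/2}/\sqrt{\pi q}$. So the number of cubes is at most
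$$2^{-q}\,\frac{(2\pi e/q)^{q/2}}{\sqrt{\pi q}}\cdot3q\cdot q^{q/2}(M+2)^{q-1}=3\sqrt{\frac{eq}2}\,\Big(\sqrt{\frac{\pi e}2}\,(M+2)\Big)^{q-1},$$
which is below the stated bound. ∎

*Proof of Corollary 2.* If $\epsilon\le1$, then $q\le e^2k_0$. Apply Theorem 1 with $M=\epsilon^{-1/2}\asymp1/u$.

If $\epsilon>1$, divide $\mathcal X$ into $b=\min(q,\lfloor e^{\epsilon-1}\rfloor)$ blocks, each of size at most $\lceil q/b\rceil\le1+2eq\kappa\lesssim1$. Split $p$ into its conditional distributions on the blocks. The cost is the entropy of the block index, which is at most $\log b\le\epsilon-1$. Then split each conditional distribution by Theorem 1 with $M=1$; a block of size one needs no splitting. The costs add up to at most $\epsilon$, and the grid has $O(b)=O(q)$ points. ∎

## Appendix B: Poisson Estimates

*Proof of Lemma 7.* Write $\nabla f(n)=f(n+1)-f(n)$. We use the standard identities
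$$\mathbb E[Nf(N)]=\lambda\,\mathbb Ef(N+1),\qquad \frac d{d\lambda}\mathbb Ef(N)=\mathbb E\nabla f(N).$$
The first gives $\mathbb Ed(N,\lambda)=\lambda\ell$, which proves (b) and $\ell\ge0$. The other bounds on $\ell$ follow from $N\ge0$ and Jensen's inequality.

The two identities together give
$$a=\mathbb E\big[1-N\log(1+1/N)\big]=\mathbb E\int_0^1\frac{s}{N+s}\,ds .$$
The integral lies between $\frac1{2(N+1)}$ and $\frac1{N+1}$, and $\mathbb E\frac1{N+1}=(1-e^{-\lambda})/\lambda$. So $a\le\min(1,1/\lambda)$, and the two sides are of the same order. Since $\ell(\lambda)=\int_\lambda^\infty a(s)\,ds/s$, we also get $\min(\ell,1)\asymp\min(1,1/\lambda)$. This proves (a).

Next, $\operatorname{Cov}(\xi,N)=\lambda\,\mathbb E\nabla\xi=\lambda b$. Hence
$$\xi-\mathbb E\xi=b(N-\lambda)+\xi',$$
where $\xi'$ has mean zero and is uncorrelated with $N$. We claim that $\mathbb E\xi'^2+\mathbb E|\xi'|^3\lesssim\min(\lambda,1)$.

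For $\lambda\ge1$, this follows from
$$\xi'=d(N,\lambda)-\lambda\ell-(\ell-a)(N-\lambda),$$
since $0\le d(N,\lambda)\le(N-\lambda)^2/\lambda$ and $\ell,a\in[0,1/\lambda]$. For $\lambda<1$, write instead
$$\xi'=N\log N-\mathbb E[N\log N]-(\ell+\log\lambda+1-a)(N-\lambda).$$
The coefficient of $N-\lambda$ is bounded, by (a). So $|\xi'|\lesssim N^2+\lambda$, and the claim follows.

Together with $\mathbb E|N-\lambda|^3\lesssim\lambda+\lambda^{3/2}$, the claim proves (d) and the upper bound in (c).

Finally, the Charlier polynomial $P=(N-\lambda)^2-N$ is orthogonal to $1$ and $N$. It satisfies $\mathbb EP^2=2\lambda^2$ and $\mathbb E[\xi P]=\lambda^2\,\mathbb E\nabla^2\xi$. Since $\nabla^2\xi\ge1/(N+1)$, Cauchy–Schwarz gives $\mathbb E\xi'^2\ge\frac12(1-e^{-\lambda})^2$. This is the lower bound in (c). ∎
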